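\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\vskip 0.2cm {\noindent \bf Proof.}\quad}

\begin{document}

\begin{center}
{\Large \bf The Two Largest Letters of a Permutation and\\[5pt]
Ji's Formula for Descent-Stirling Statistics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent {\bf Abstract.}
Ji determined the generating function of the polynomials $P_n(u_1,u_2,u_3,u_4|\alpha,\beta)$, which enumerate permutations by valleys, peaks, double descents, double ascents, left-to-right maxima and right-to-left maxima. We give a short proof of her formula directly from the definitions. Contracting the segment that joins the two largest letters of a permutation to a single letter gives a recurrence that determines $P_n$, and a logarithmic derivative shows that Ji's expression obeys the same recurrence. No grammar, group action, exponential formula or previously known generating function is used. Two formulas of Carlitz and Scoville and a refinement due to Xu and Zeng follow as consequences.

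\section{Introduction}

This note gives an elementary proof of the main theorem of Ji \cite{Ji}. We begin with the statistics involved. Write $\mathfrak{S}_n$ for the set of permutations $\sigma=\sigma_1\cdots\sigma_n$ of $[n]=\{1,\ldots,n\}$. A letter of $\sigma$ is a left-to-right maximum if it exceeds all letters to its left, and a right-to-left maximum if it exceeds all letters to its right. These letters are counted by ${\rm LRmax}(\sigma)$ and ${\rm RLmax}(\sigma)$. The numbers of valleys, exterior peaks, right double descents and left double ascents, defined in Section 2, are written ${\rm V}(\sigma)$, ${\rm W}(\sigma)$, ${\rm rdd}(\sigma)$ and ${\rm lda}(\sigma)$. Throughout the paper,
\begin{equation}\label{xy}
x+y=u_3+u_4,\qquad xy=u_1u_2,\qquad
F=F(x,y;t)=\frac{e^{xt}-e^{yt}}{xe^{yt}-ye^{xt}}.
\end{equation}

The joint distribution of the four descent statistics goes back to Carlitz and Scoville, whose result can be put in the following form.

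\begin{thm}[Carlitz and Scoville \cite{CS}]\label{thm-CS}
We have
\[
\sum_{n\geq 1}\left(\sum_{\sigma\in\mathfrak{S}_n}
u_1^{{\rm V}(\sigma)}u_2^{{\rm W}(\sigma)-1}u_3^{{\rm rdd}(\sigma)}u_4^{{\rm lda}(\sigma)}\right)\frac{t^n}{n!}=F.
\]
\end{thm}

Ji added the two Stirling statistics by defining
\begin{equation}\label{defP}
P_n(u_1,u_2,u_3,u_4|\alpha,\beta)=\sum_{\sigma\in\mathfrak{S}_{n+1}}
u_1^{{\rm V}(\sigma)}u_2^{{\rm W}(\sigma)-1}u_3^{{\rm rdd}(\sigma)}u_4^{{\rm lda}(\sigma)}
\alpha^{{\rm LRmax}(\sigma)-1}\beta^{{\rm RLmax}(\sigma)-1}.
\end{equation}
We abbreviate this polynomial to $P_n(\alpha,\beta)$. Her main result is the theorem that we shall prove.

\begin{thm}[Ji {\cite[Theorem 1.4]{Ji}}]\label{thm-main}
With $x$, $y$ and $F$ as in \eqref{xy},
\begin{equation}\label{main}
\sum_{n\geq 0}P_n(\alpha,\beta)\frac{t^n}{n!}
=(1+xF)^{\frac{\alpha+\beta}{2}}(1+yF)^{\frac{\alpha+\beta}{2}}
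e^{\frac12(\beta-\alpha)(u_3-u_4)t}.
\end{equation}
\end{thm}

We read \eqref{main} as an identity of formal power series in $t$, with $u_1,\ldots,u_4,\alpha,\beta$ indeterminates. In particular, $x$ and $y$ are distinct and nonzero. Dividing the numerator and denominator of $F$ by $x-y$ shows that its coefficients are polynomials in $x$ and $y$. The identity can therefore be specialized to any complex values of the parameters, including those with $x=y$ or $xy=0$.

Several proofs of Theorem \ref{thm-main} are known. Ji \cite{Ji} generated $P_n$ by a context-free grammar in the sense of Chen \cite{Chen}, and reduced the calculation to the known generating function for the grammar of the Eulerian polynomials. Xu and Zeng \cite{XZ1} used Foata's fundamental transformation and cyclic valley-hopping to reduce it to the known generating function for excedances, drops, fixed points and cycles. In \cite{XZ2} they obtained a continued fraction for a refinement of $P_n$ from the Fran\c{c}on--Viennot bijection.

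The simplest earlier proof that we know, and the closest to ours, is the case $q=1$ of the argument by which Dong, Lin and Pan \cite{DLP} established a $q$-analogue. They cut a permutation at its largest letter, give each side its own boundary conditions, and break the sides into blocks at their successive maxima, following Gessel \cite{Gessel}. They count the blocks by Theorem \ref{thm-CS}, assemble them by the exponential formula, and evaluate an integral. Thus the case $\alpha=\beta=1$ of Theorem \ref{thm-main}, which is where the function $F$ comes from, has to be proved beforehand. The classical way to do this is to derive a Riccati equation from a further decomposition, that of increasing binary trees; see \cite[Chapter III]{FS}.

We remove just one of those blocks, the one containing the second largest letter. The resulting recurrence is the differential form of the exponential expression in \cite[Section 3]{DLP}, with the generating function of the blocks left unknown. The point of our proof is that this recurrence is already closed: the blocks are counted by earlier members of the same sequence, evaluated at $\alpha=\beta=1$. One decomposition therefore proves Theorems \ref{thm-CS} and \ref{thm-main} together, and the one-sided polynomials, the exponential formula and the integration all drop out.

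Section 2 fixes the definitions. The proof of Theorem \ref{thm-main} occupies Section 3. Section 4, which is not needed for the proof, deduces some related generating functions.

\section{Descent statistics}

It is convenient to define the statistics for all nonempty words with distinct positive letters.

\begin{defi}
Let $\sigma=\sigma_1\cdots\sigma_m$ be such a word, and put $\sigma_0=\sigma_{m+1}=0$. For $1\leq i\leq m$, the letter $\sigma_i$ is
\begin{itemize}
\item[{\rm (1)}] a {\bf peak} if $\sigma_{i-1}<\sigma_i>\sigma_{i+1}$;
\item[{\rm (2)}] a {\bf valley} if $\sigma_{i-1}>\sigma_i<\sigma_{i+1}$;
\item[{\rm (3)}] a {\bf double descent} if $\sigma_{i-1}>\sigma_i>\sigma_{i+1}$;
\item[{\rm (4)}] a {\bf double ascent} if $\sigma_{i-1}<\sigma_i<\sigma_{i+1}$.
\end{itemize}
The numbers of letters of these four types are ${\rm W}(\sigma)$, ${\rm V}(\sigma)$, ${\rm rdd}(\sigma)$ and ${\rm lda}(\sigma)$, respectively.
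\end{defi}

These are the exterior peaks, valleys, right double descents and left double ascents of \cite{Ji}. Peaks and valleys alternate, beginning and ending with a peak, so
\begin{equation}\label{WV}
{\rm W}(\sigma)={\rm V}(\sigma)+1.
\end{equation}
Hence the summand in \eqref{defP}, which we call $\omega(\sigma)$, is a product of weights of letters. A peak has weight $1$, a valley $u_1u_2$, a double descent $u_3$ and a double ascent $u_4$. Every letter except the largest receives a further factor $\alpha$ if it is a left-to-right maximum, and $\beta$ if it is a right-to-left maximum. The weight $\omega(\sigma)$ depends only on the relative order of the letters. We write $\omega_1(\sigma)$ for its value at $\alpha=\beta=1$.

\section{A direct derivation of Theorem \ref{thm-main}}

The only combinatorial fact that we need is the following recurrence.

\begin{thm}\label{thm-rec}
We have $P_0(\alpha,\beta)=1$ and, for $n\geq 0$,
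\begin{equation}\label{rec}
P_{n+1}(\alpha,\beta)=(\alpha u_4+\beta u_3)P_n(\alpha,\beta)
+(\alpha+\beta)u_1u_2\sum_{k=1}^{n}\binom{n}{k}P_{k-1}(1,1)P_{n-k}(\alpha,\beta).
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{thm-rec}}

The value of $P_0$ is clear. Every $\sigma\in\mathfrak{S}_{n+2}$ can be written uniquely as
\[
\sigma=\lambda\,(n+1)\,\rho\,(n+2)\,\mu
\qquad\text{or}\qquad
\sigma=\lambda\,(n+2)\,\rho\,(n+1)\,\mu,
\]
where the words $\lambda,\rho,\mu$ may be empty. Put $\pi=\lambda\,(n+2)\,\mu$. Here $\rho$ is an arbitrary arrangement of a subset $S\subseteq[n]$, and $\pi$ is an arbitrary arrangement of $([n]\setminus S)\cup\{n+2\}$. Each pair $(\rho,\pi)$ comes from exactly one $\sigma$ of each form.

In passing from $\sigma$ to $\pi$, we replace a segment whose two end letters exceed all of $\lambda$ and $\mu$ by one letter with the same property. So the letters of $\lambda$ and $\mu$ keep their types and their status as maxima, and $n+2$ has weight $1$ in both words. Thus $\omega(\sigma)$ is $\omega(\pi)$ times the weights in $\sigma$ of $n+1$ and of the letters of $\rho$. There are two cases.

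Case 1: $\rho$ is empty. In the first form, $n+1$ is a double ascent and a left-to-right maximum. In the second, it is a double descent and a right-to-left maximum. The two permutations together have weight
\[
(\alpha u_4+\beta u_3)\,\omega(\pi).
\]
Summing over $\pi$ gives the first term of \eqref{rec}.

Case 2: $\rho$ has $k\geq 1$ letters. Now $n+1$ is a peak, of weight $\alpha$ in the first form and $\beta$ in the second. The word $\rho$ is flanked by two letters larger than all of its own, so it contains no left-to-right or right-to-left maximum of $\sigma$. Let $\rho^*$ be obtained by reversing $\rho$ and replacing its $i$th smallest letter by its $i$th largest, for every $i$. This involution rotates the diagram of $\rho$ by a half-turn, so the two large flanking letters play the role of the boundary zeros of $\rho^*$. It exchanges valleys with peaks, and it preserves double ascents and double descents. By \eqref{WV}, the letters of $\rho$ therefore contribute
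\[
(u_1u_2)^{{\rm W}(\rho^*)}u_3^{{\rm rdd}(\rho^*)}u_4^{{\rm lda}(\rho^*)}=u_1u_2\,\omega_1(\rho^*)
\]
to $\omega(\sigma)$. The two permutations together have weight
\[
(\alpha+\beta)u_1u_2\,\omega_1(\rho^*)\,\omega(\pi).
\]
For each of the $\binom nk$ sets $S$, the sum of $\omega_1(\rho^*)$ over $\rho$ is $P_{k-1}(1,1)$, and the sum of $\omega(\pi)$ over $\pi$ is $P_{n-k}(\alpha,\beta)$. This gives the remaining terms of \eqref{rec}. \qed

\vskip 2mm
For example, the letters of $\sigma=2\,5\,1\,8\,4\,3\,6\,9\,7$ have the weights
\[
\begin{array}{ccc|ccccc|c}
2&5&1&{\bf 8}&4&3&6&{\bf 9}&7\\
\alpha u_4&\alpha&u_1u_2&\alpha&u_3&u_1u_2&u_4&1&\beta u_3
\end{array}
\]
Here $\pi=2\,5\,1\,9\,7$, $\rho=4\,3\,6$ and $\rho^*=3\,6\,4$. We have $\omega_1(\rho^*)=u_3u_4$ and $\omega(\sigma)=\alpha u_1u_2\,\omega_1(\rho^*)\,\omega(\pi)$.

\subsection{Proof of Theorem \ref{thm-main}}

Let $H=\sum_{n\geq 0}H_n(\alpha,\beta)t^n/n!$ be the right-hand side of \eqref{main}, and let primes denote derivatives in $t$. Put $E=xe^{yt}-ye^{xt}$. The definition of $F$ gives
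\begin{equation}\label{E}
1+xF=\frac{(x-y)e^{xt}}{E},\qquad
1+yF=\frac{(x-y)e^{yt}}{E},\qquad
-\frac{E'}{E}=xyF.
\end{equation}
Taking logarithmic derivatives of the first two identities, we get
\begin{equation}\label{logder}
\frac{xF'}{1+xF}=x+xyF,\qquad \frac{yF'}{1+yF}=y+xyF.
\end{equation}
Hence, by \eqref{xy},
\begin{align}
\frac{H'}{H}&=\frac{\alpha+\beta}{2}(x+y+2xyF)+\frac{\beta-\alpha}{2}(u_3-u_4)\nonumber\\[5pt]
&=\alpha u_4+\beta u_3+(\alpha+\beta)u_1u_2F.\label{ode}
\end{align}
The first identity in \eqref{logder} also says that $F'=(1+xF)(1+yF)$, which is $H$ at $\alpha=\beta=1$. Since $F$ vanishes at $t=0$,
\begin{equation}\label{FH}
F=\sum_{k\geq 1}H_{k-1}(1,1)\frac{t^k}{k!}.
\end{equation}
Multiply \eqref{ode} by $H$, insert \eqref{FH}, and take the coefficient of $t^n/n!$. The result is \eqref{rec} with $H$ in place of $P$.

Now $H_0=P_0=1$. If $H_j=P_j$ for all $j\leq n$ as polynomials in $\alpha$ and $\beta$, then they also agree at $\alpha=\beta=1$, so the recurrence gives $H_{n+1}=P_{n+1}$. Theorem \ref{thm-main} follows by induction. \qed

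\section{Related generating functions}

Since $H_n=P_n$, equation \eqref{FH} is Theorem \ref{thm-CS}.

Next, put $\delta=x-y$, so that $\delta^2=(u_3+u_4)^2-4u_1u_2$. By \eqref{E},
\[
\bigl((1+xF)(1+yF)\bigr)^{-1/2}=\frac{xe^{-\delta t/2}-ye^{\delta t/2}}{\delta}.
\]
Substituting this into \eqref{main} gives the hyperbolic form of Ji's formula.

\begin{thm}[Ji {\cite[Theorem 1.5]{Ji}}]
We have
\[
\sum_{n\geq 0}P_n(\alpha,\beta)\frac{t^n}{n!}
=e^{\frac12(\beta-\alpha)(u_3-u_4)t}
\left(\cosh\frac{\delta t}{2}-\frac{u_3+u_4}{\delta}\sinh\frac{\delta t}{2}\right)^{-(\alpha+\beta)}.
\]
\end{thm}

The two cases in Section 3.1 can also be weighted separately. Let $\widehat P_n$ be defined like $P_n(\alpha,\beta)$, except that the factors $\alpha$ and $\beta$ are replaced by new variables $\hat\alpha$ and $\hat\beta$ whenever the letter carrying them is a peak. Up to notation, the next statement is the refinement found by Xu and Zeng.

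\begin{thm}[Xu and Zeng {\cite[Theorem 1.3]{XZ1}}]\label{thm-XZ}
We have
\[
\sum_{n\geq 0}\widehat P_n\frac{t^n}{n!}
=e^{(\alpha u_4+\beta u_3)t}\left(\frac{x-y}{xe^{yt}-ye^{xt}}\right)^{\hat\alpha+\hat\beta}.
\]
\end{thm}

\pf The argument of Section 3.1 applies with one change: in Case 2 the letter $n+1$ has weight $\hat\alpha$ or $\hat\beta$. By Theorem \ref{thm-CS}, now proved, the left-hand side therefore has logarithmic derivative $\alpha u_4+\beta u_3+(\hat\alpha+\hat\beta)xyF$. So does the right-hand side, by the last identity in \eqref{E}. Both sides have constant term $1$. \qed

\vskip 2mm
Finally, take $\hat\alpha=\alpha$, $\hat\beta=\beta$, $u_1=u_4=x$ and $u_2=u_3=y$. The numbers of ascents and descents of a permutation are ${\rm asc}={\rm V}+{\rm lda}$ and ${\rm des}={\rm V}+{\rm rdd}$, as one sees by looking at the smaller letter of each adjacent pair. Theorem \ref{thm-XZ} and \eqref{E} then give the generating function of the $(\alpha,\beta)$-Eulerian polynomials.

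\begin{thm}[Carlitz and Scoville {\cite[Theorem 9]{CS}}]
We have
\[
\sum_{n\geq 0}\left(\sum_{\sigma\in\mathfrak{S}_{n+1}}
x^{{\rm asc}(\sigma)}y^{{\rm des}(\sigma)}
\alpha^{{\rm LRmax}(\sigma)-1}\beta^{{\rm RLmax}(\sigma)-1}\right)\frac{t^n}{n!}
=(1+xF)^{\alpha}(1+yF)^{\beta}.
\]
\end{thm}

\end{document}
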